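\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,geometry,parskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lat}{\mathbb L}
\newcommand{\G}{\mathscr G}
\newcommand{\F}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\I}{\mathbf 1}
\newcommand{\dx}{\mathrm d}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\title{Sharp phase transition for evasion in dynamic Boolean models based on $\alpha$-stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
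\maketitle

\begin{abstract}\noindent
Nodes start from a Poisson point process of intensity $\lambda$ in $\R^d$, move as independent isotropic $\alpha$-stable processes, and detect everything within unit distance. A target of bounded speed, which knows all trajectories in advance, tries to stay undetected. We prove that this problem has a sharp phase transition whenever $d>\alpha$, which includes Brownian nodes in $d\ge3$. Below a critical intensity the target evades forever with positive probability. At every larger intensity, the probability of evading up to time $t$ decays exponentially in $t$. Earlier tail bounds for such targets required the intensity to be large. The proof combines a variance bound along the time filtration with an exact stochastic domination for the node positions conditioned on the existence of an escape route.

\medskip
\noindent\textbf{AMS-MSC 2020}: Primary: 60K35; Secondary: 60D05, 60G52
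\end{abstract}

\section{Introduction}
Dynamic Boolean models, introduced by van den Berg, Meester and White~\cite{BMW}, describe networks of mobile sensors. A basic question about such a network is how long an intruder can remain undetected.

If the intruder moves independently of the nodes, the answer reduces to the expected volume of a sausage. Peres, Sinclair, Sousi and Stauffer~\cite{PSSS} developed this for Brownian nodes, and Drewitz, Sousi and Sun~\cite{DSS} for L\'evy nodes. Gracar, Jahnel, L\"uchtrath and Vu~\cite{GJLV} recently treated $\alpha$-stable nodes with random radii. They showed that for $d>\alpha$ the detection time of every prescribed trajectory has an exponential tail, at every intensity.

An intruder that may choose its trajectory after seeing those of the nodes poses a different problem, namely oriented percolation of the vacant set in space-time. For Brownian nodes and a target of arbitrary speed, Stauffer~\cite{St} proved that detection is certain at large intensity and gave tail bounds in that regime. Sidoravicius and Stauffer~\cite{SS} showed that a target of bounded speed can evade independent random walks of small density on $\Z^d$, $d\ge2$. Baldasso and Teixeira~\cite{BT} obtained an evasion result for the exclusion process. All these results are perturbative. They leave room for an intermediate phase in which the target is eventually caught but can hold out for a very long time.

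In this work we rule out such a phase for targets of bounded speed, in the whole transient range $d>\alpha$. For independent percolation, the corresponding statement is the sharpness theorem of Menshikov~\cite{Me} and of Aizenman and Barsky~\cite{AB}. For strongly correlated models it has been proved more recently, for Gaussian fields~\cite{DGRS,Mu} and for the vacant set of random interlacements~\cite{DGRST}. The present model is also strongly correlated: the number of nodes is conserved, covariances are not summable in space-time, and one node can obstruct the target in many places. To the best of our knowledge, sharpness of the evasion transition was not known for any $d$ and $\alpha$.

Section~\ref{sec:setting} states the results and describes the method. Section~\ref{sec:proofs} contains the proofs.

\section{Setting and main results}\label{sec:setting}
Let $d\ge1$, $\alpha\in(0,2]$ and $\lambda>0$. Let $X$ be the L\'evy process in $\R^d$ started at the origin $o$ with $\E\exp(\mathrm i\langle\xi,X_t\rangle)=\exp(-t|\xi|^\alpha)$. The nodes $X^i$ start from a Poisson point process of intensity $\lambda$ and move as independent copies of $X$. We write $\Psi_t=\{X^i_t\}_i$ for their positions and
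\[
\G_t:=\bigcup_i B_1(X^i_t)
\]
for the detected region, where $B_r(x)$ is the open ball. By scaling, the choice of radius $1$ is no restriction.

\subsection{Evasion time}
Fix a speed $v\in(0,\infty)$. A \emph{route} is a $v$-Lipschitz map $\gamma$ from a time interval to $\R^d$. The \emph{evasion time} is the largest detection time that a route can achieve,
\[
T_\ev:=\sup\big\{t\ge0\colon\text{some route has }\gamma_0=o\text{ and }\gamma_s\notin\G_s\text{ for all }s\le t\big\},
\]
with $\sup\emptyset=0$. The route may depend on the entire evolution of the nodes. By compactness, $T_\ev=\infty$ if and only if a single route evades forever. The critical intensity is
\[
\lambda_\ev:=\sup\{\lambda>0\colon\P_\lambda(T_\ev=\infty)>0\}.
\]

\begin{theorem}[Sharpness]\label{thm:main}
Let $\alpha\in(0,2]$, $d>\alpha$ and $v\in(0,\infty)$. For every $\lambda>\lambda_\ev$, the limit
\[
\lim_{t\uparrow\infty}\tfrac1t\log\P_\lambda(T_\ev>t)
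\]
exists and lies in $(-\infty,0)$.
\end{theorem}

\begin{remark}
The condition $d>\alpha$ is necessary. For $d\le\alpha$ the expected volume of the stable sausage is $o(t)$, so even a resting target survives with subexponentially small probability, whatever the intensity.
\end{remark}

The next statement is elementary in comparison. It shows that both phases occur.

\begin{prop}[Non-triviality]\label{prop:nontrivial}
If $d>\alpha$, then $\lambda_\ev<\infty$. If moreover $d\ge2$ and $(d,\alpha)\neq(2,1)$, then $\lambda_\ev>0$.
\end{prop}

Define $T_\ev(A)$ like $T_\ev$, but allow the route to start anywhere in $A$. This is the time by which the network has caught every intruder starting in $A$.

\begin{corollary}[Clearing a region]\label{cor:clear}
If $d>\alpha$ and $\lambda>\lambda_\ev$, then $\E_\lambda T_\ev(B_R(o))=O(\log R)$ as $R\uparrow\infty$.
\end{corollary}

The coverage time of the same ball is of order $\log R$~\cite{PSSS,GJLV}. Thus, above $\lambda_\ev$, foresight and mobility gain the intruders only a constant factor.

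\subsection{Discussion and outlook}
We bound the variance of a truncated evasion time by a small multiple of the derivative of its mean in $\lambda$, and then iterate in the manner of Menshikov~\cite{Me}. For product measures, such bounds come from the OSSS inequality~\cite{OSSS,DRT}. That inequality does not help directly here, because the natural explorations meet essentially every node. We reveal the system in the order of time instead. The proof has three ingredients.

The first is Lemma~\ref{lem:domination}. Suppose that an event is certified by a route. A new node that misses the route preserves the event, and by transience a distant node is likely to miss it. Conditionally on the event, however rare it is, the nodes therefore dominate a Poisson process of slightly smaller intensity outside one ball. This decoupling has no additive error.

The second is to classify a pivotal trajectory by the last time at which it is needed. Before that time the trajectory is unconditioned, even if it has to obstruct several routes later on.

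The third is a decomposition of each martingale increment according to how far in the future that time lies. The near future contributes little because long escapes are unlikely, and the far future because of transience. Clumps of nodes could spoil both estimates, but the target cannot pass close to a clump.

Several ideas are borrowed. Treating large and small scales by different bounds follows Muirhead~\cite{Mu}. Comparing a quadratic variation with a change of parameter was suggested by Swart's argument for the contact process~\cite{Sw}. Lemma~\ref{lem:noise} is a comparison of derivatives as in~\cite{AG}, and Lemma~\ref{lem:domination} rests on the domination criterion of~\cite{GK}. The drifting lattice in Section~\ref{sec:nontrivial} adapts~\cite{SS}.

We do not treat targets of unbounded speed, the random radii of~\cite{GJLV}, or Brownian nodes in the plane. We also leave open the behaviour at $\lambda_\ev$, and whether $\lambda_\ev>0$ when $d=1>\alpha$ or $(d,\alpha)=(2,1)$. Theorem~\ref{thm:main} holds in these last two cases regardless.

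\section{Proofs}\label{sec:proofs}
From now on $d>\alpha$. Positive constants $c,C$ may change from line to line, and depend on $d,\alpha,v$ unless we say otherwise.

We regard the nodes as a Poisson process $\eta$ of c\`adl\`ag trajectories $\omega\colon\R\to\R^d$ with intensity $\lambda\nu$. Here $\nu$ is the stationary $\sigma$-finite law of the stable motion with Lebesgue marginals. We write $P_{t,x}$ and $E_{t,x}$ for the law of one node located at $x$ at time $t$. A trajectory, or a piece of it, \emph{hits} a route $\gamma$ if $|\omega_s-\gamma_s|<1$ at some time $s$ at which both are defined.

We use three standard tools. The first two are the Margulis--Russo formula and the Harris--FKG inequality for Poisson processes~\cite[Chapters 19 and 20]{LP}. The third is the Efron--Stein inequality $\Var F\le\sum_j\E\Var_jF$ for a function of independent variables, where $\Var_j$ is the variance in the $j$-th variable.

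\subsection{Preliminaries on $\alpha$-stable processes}
Let $p_b$ be the density of $X_b$ and put $q_b(y):=b^{-d/\alpha}(1+b^{-1/\alpha}|y|)^{-d-\alpha}$. Then
\begin{equation}\label{eq:hk}
p_b\le Cq_b\quad\text{for }\alpha\le2,\qquad p_b\ge cq_b\quad\text{for }\alpha<2,
\end{equation}
see~\cite{BG}. For $\alpha=2$ we have $p_b(w)=(4\pi b)^{-d/2}\mathrm e^{-|w|^2/4b}$, and we replace the lower bound by the Cauchy--Schwarz inequality
\begin{equation}\label{eq:cs}
\frac{|w'|^2}{b'}\le\frac{|w|^2}{b}+\frac{|w-w'|^2}{b'-b},\qquad 0<b<b'.
\end{equation}

\begin{lemma}[Hitting bounds]\label{lem:hit}
Let $r\ge1$, $j\ge0$ and $|w-w'|\le r$. The constants in (i) and (ii) also depend on $r$.
\begin{enumerate}[(i)]
\item The probability that $X$ visits $B_r(w)$ during $[j,j+1]$ is at most $Cp_{j+3}(w')$.
\item If $j<b<j+2$ and $b\vee|w|\ge1$, then $p_b(w)\le Cp_{j+3}(w')$.
\item Let $\gamma$ be a route and $T\ge1$. Under $P_{t,x}$, the node hits $\gamma$ after time $t+T$ with probability at most $CT^{1-d/\alpha}$. If $|x-\gamma_t|\ge D$, it hits $\gamma$ at any time, earlier or later than $t$, with probability at most $CD^{-c}$.
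\end{enumerate}
\end{lemma}
\begin{proof}
For (i), apply the strong Markov property at the first visit and note that $p_b$ is bounded below on compact sets, uniformly in $b\in[2,3]$. Part (ii) follows from~\eqref{eq:hk} if $\alpha<2$. If $\alpha=2$, it follows from $p_b(w)\le Cp_{b\vee1}(w)$ and~\eqref{eq:cs}.

During a unit time interval a route stays in a ball of radius $v$. Summing (i) therefore gives the first claim of (iii). For the second, take $T=D^{(\alpha\wedge1)/2}$ with $D$ large. A hit within time $T$ of $t$ requires a displacement of at least $D/2$, which has probability at most $CTD^{-\alpha}$ by L\'evy's maximal inequality.
\end{proof}

Integrating (i) shows that the trajectories entering a bounded space-time region have finite $\nu$-measure. We fix $D_0\ge2v+3$ so large that $\P(|X_1|\le D_0)\ge3/4$ and that the last probability in (iii) is at most $1/4$ for $D=D_0-2v-1$. We set
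\[
r_0:=D_0+v+2,\qquad r_1:=r_0+3v+1 .
\]

For any $n$ distinct integers $j$ and arbitrary points $z_j$, we have
\begin{equation}\label{eq:cap}
\nu\big(\omega_j\in B_{1/2}(z_j)\text{ for some }j\big)\ge cn .
\end{equation}
Indeed, the number of such $j$ has first moment $n|B_{1/2}(o)|$ under $\nu$. Its second moment is at most $Cn$, because $\sum_{m\ge1}m^{-d/\alpha}<\infty$.

\subsection{An auxiliary noise and a domination lemma}
Let $\Lat:=(4\sqrt d)^{-1}\Z^d$, and tile $\R^d$ by congruent half-open cubes $Q_z$ centred at $z\in\Lat$. Every point of $\overline Q_z$ is within distance $1/8$ of $z$. We declare each \emph{site} $(j,z)\in\Z\times\Lat$ \emph{closed} with probability $\delta\in[0,1/2]$, independently of everything else.

A route on $[s,k]$ is \emph{free} if no node hits it and $\gamma_j\notin B_{1/4}(z)$ for every closed site $(j,z)$ with $s<j\le k$. For integers $k\ge1$, put
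\[
A_k:=\{\text{there is a free route on }[0,k]\text{ starting in }\overline Q_o\},\qquad\theta_k(\lambda,\delta):=\P(A_k).
\]
The routes in this definition form a compact set. Let $\F_t$ be generated by the trajectories on $[0,t]$ and by the sites up to time $t$.

An additional obstacle is a trajectory, a piece of one, or a set of sites to be closed. We say that it \emph{blocks} (at level $k$) if $A_k$ holds without it and fails with it. By the Margulis--Russo formula,
\[
-\partial_\lambda\theta_k=N_k:=\E\,\nu(\omega\text{ blocks}),\qquad-\partial_\delta\theta_k=(1-\delta)^{-1}\,\E\,\#\{\text{blocking sites}\}.
\]

\begin{lemma}[Removing the noise]\label{lem:noise}
We have $\E\,\#\{\text{blocking sites}\}\le CN_k$. Consequently, there is $C_*$ such that $\theta_k(\lambda+C_*\delta,0)\le\theta_k(\lambda,\delta)$ for all $k$, $\lambda$ and $\delta\le1/2$.
\end{lemma}
\begin{proof}
On $A_k$, fix a free route $\gamma$. A blocking site $(j,z)$ satisfies $|z-\gamma_j|<1/4$, so there are at most $C$ of them for each $j$. Any trajectory with $\omega_j\in B_{1/2}(z)$ covers $B_{1/4}(z)$ at time $j$ and therefore blocks. The first claim now follows from~\eqref{eq:cap}. It implies that $u\mapsto\theta_k(\lambda+C_*u,\delta-u)$ is non-increasing for a suitable $C_*$.
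\end{proof}

Until the end of Section~\ref{sec:variance} we fix $\delta>0$ and a compact interval $\mathcal I\subset(0,\infty)$ of intensities. Constants may now depend on both. We write $\theta_k(\lambda)=\theta_k(\lambda,\delta)$ and
\[
\bar\theta_\ell(\lambda):=\frac1\ell\sum_{k=1}^\ell\theta_k(\lambda).
\]

\begin{definition}[Tied events]
An event $\cP$ is \emph{tied to} $(t,w)$ if every configuration in $\cP$ admits a route $\gamma$ with $|\gamma_t-w|\le r_0$ and the following property: after adding any node that does not hit $\gamma$, the configuration is still in $\cP$.
\end{definition}

Tied events need not be monotone.

\begin{lemma}[Domination]\label{lem:domination}
Let $\lambda'<\lambda$ lie in $\mathcal I$ and let $\cP$ be tied to $(t,w)$. Let $\psi$ be a decreasing $[0,1]$-valued function of point configurations such that $\psi(\Psi_t\cap B_n(o))\to\psi(\Psi_t)$ in $\P_{\lambda'}$-probability. Then
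\[
\E_\lambda\big[\I_\cP\,\psi(\Psi_t)\big]\le\exp\big(C(\lambda-\lambda')^{-C}\big)\,\P_\lambda(\cP)\,\E_{\lambda'}\psi(\Psi_t).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:hit}(iii), there is $D\le C(\lambda-\lambda')^{-C}$ with the following property. A node outside $B_D(w)$ at time $t$ misses any given route with $|\gamma_t-w|\le r_0$ with probability at least $\lambda'/\lambda$.

Let $\xi:=\Psi_t\cap B_n(o)\setminus B_D(w)$ and $g(\xi):=\P_\lambda(\cP\mid\xi)$. Adding a point $x$ to $\xi$ adds an independent trajectory through $(t,x)$. Since $\cP$ is tied, $g(\xi\cup\{x\})\ge(\lambda'/\lambda)g(\xi)$. Thus $g(\xi)(\lambda/\lambda')^{\#\xi}$ is increasing. Up to normalisation, this function is the density of the law of $\xi$ under $\P_\lambda(\,\cdot\mid\cP)$ with respect to its law under $\P_{\lambda'}$. The Harris--FKG inequality gives
\[
\E_\lambda[\I_\cP\psi(\Psi_t)]\le\E_\lambda[\I_\cP\psi(\xi)]\le\P_\lambda(\cP)\,\E_{\lambda'}\psi(\xi)\le\P_\lambda(\cP)\,\mathrm e^{\lambda'|B_D(w)|}\,\E_{\lambda'}\psi(\Psi_t\cap B_n(o)).
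\]
In the last step we restricted to the event that $B_D(w)$ contains no node. It remains to let $n\uparrow\infty$.
\end{proof}

We apply the lemma to conditional probabilities, given $\F_t$, that a free route exists in a bounded space-time region after time $t$, and to averages and square roots of these. They are decreasing functions of $\Psi_t$. They satisfy the convergence assumption because only finitely many nodes enter the region.

\subsection{Proof of sharpness}
For integers $a\ge\ell\ge1$, let
\[
\phi:=\frac1\ell\sum_{k=a+1}^{a+\ell}\I_{A_k},\qquad N:=-\frac{\dx}{\dx\lambda}\E_\lambda\phi=\frac1\ell\sum_{k=a+1}^{a+\ell}N_k .
\]
The main estimate is the following.

\begin{prop}[Variance bound]\label{prop:variance}
There is $c_0\in(0,1)$ such that the following holds for all sufficiently small $\beta>0$. Put $\eps(\beta):=(\log1/\beta)^{-c_0}$. If $\lambda',\lambda\in\mathcal I$ satisfy $\bar\theta_\ell(\lambda')\le\beta$ and $\lambda\ge\lambda'+\eps(\beta)$, then, for all $a\ge\ell$,
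\[
\Var_\lambda\phi\le\beta^{c_0}\big(N+\theta_a(\lambda)\big).
\]
\end{prop}

Its proof occupies Section~\ref{sec:variance}. We first derive the main results from it.

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:clear}]\

\paragraph{Step 1: Reduction to $\theta_k$.}
In this step there is no noise, and constants depend on $\lambda$. Fix an integer $n_0\ge1/v$. With positive probability, no node comes within distance $2$ of $z$ during a given time interval of length $n_0$. The target can then move between any two points of $\overline Q_z$ during that interval. A free route on $[0,n]$ ends in one of at most $Cn^d$ cubes. Choosing the most likely one and using the Harris--FKG inequality, we obtain
\[
c\,\theta_n\le\P(T_\ev\ge n+n_0),\qquad\P(T_\ev>n)\le\theta_n,\qquad\theta_{n+n_0+m}\ge cn^{-d}\theta_n\theta_m .
\]
Iterating the last bound gives $\liminf_m m^{-1}\log\theta_m\ge(n+n_0)^{-1}\log(cn^{-d}\theta_n)$ for every $n$. Hence $m^{-1}\log\theta_m$ has a finite limit, and $t^{-1}\log\P(T_\ev>t)$ has the same limit. It remains to show that $\theta_k(\lambda,0)$ decays exponentially for $\lambda>\lambda_\ev$. This also proves the corollary, because $\P(T_\ev(B_R(o))>k)\le CR^d\theta_k(\lambda,0)$.

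Choose $\eps>0$ with $\lambda_0:=\lambda-3\eps>\lambda_\ev$, and $\delta\in(0,1/2]$ with $C_*\delta\le\eps$. Let $\mathcal I=[\lambda_0,\lambda]$. The first bound above shows that $\theta_k(\lambda_0,0)\to0$. Therefore $\bar\theta_\ell(\lambda_0)\to0$ in the model with noise. By Lemma~\ref{lem:noise}, it suffices to prove exponential decay in that model at intensity $\lambda_0+2\eps$.

\paragraph{Step 2: Iteration.}
Suppose that $\bar\theta_\ell(\lambda')\le\beta$ with $\beta$ small, and put $\kappa:=\beta^{c_0}$. For $a\ge\ell$ and $u\ge\lambda'+\eps(\beta)$, we have $\theta_a(u)\le\beta$ and hence
\[
\Var_u\phi\ge\P_u(\phi=1)\P_u(\phi=0)\ge\tfrac12\theta_{a+\ell}(u).
\]
We integrate Proposition~\ref{prop:variance} over $[u,u+8\kappa]$ and use $\E_u\phi\le\theta_a(u)$. This gives
\[
4\kappa\,\theta_{a+\ell}(u+8\kappa)\le\kappa(1+8\kappa)\theta_a(u),\qquad\text{so}\qquad\theta_{a+\ell}(u+8\kappa)\le\tfrac12\theta_a(u).
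\]
Repeat this $J:=\lceil\kappa^{-1/2}\rceil$ times, starting from $a=\ell$. Since $8\kappa J\le\eps(\beta)$, we find
\begin{equation}\label{eq:iterate}
\theta_{(J+1)\ell}\big(\lambda'+2\eps(\beta)\big)\le2^{-J}.
\end{equation}
For $\ell':=\lceil\beta^{-4}\rceil\ell$, it follows that $\bar\theta_{\ell'}(\lambda'+2\eps(\beta))\le(J+1)\beta^4+2^{-J}\le\beta^2$.

Now take $\beta_n:=\beta_0^{2^n}$, where $\beta_0$ is so small that $2\sum_n\eps(\beta_n)\le\eps$. Choose $\ell_0$ with $\bar\theta_{\ell_0}(\lambda_0)\le\beta_0$. Applying the above repeatedly, with all intensities remaining in $[\lambda_0,\lambda_0+\eps]$, we obtain scales $\ell_n\le\ell_0\beta_n^{-5}$ at which~\eqref{eq:iterate} holds with $\beta=\beta_n$. The time $(J+1)\ell_n$ is at most $\ell_0\beta_n^{-6}$, whereas $J\ge\beta_n^{-c_0/2}$. Therefore
\begin{equation}\label{eq:criterion}
\liminf_{m\uparrow\infty}m^d\,\theta_m(\lambda_0+\eps)=0 .
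\end{equation}

\paragraph{Step 3: Exponential decay.}
Let $\cP_{j,z}$ be the event that a free route on $[0,jm]$ leads from $\overline Q_o$ to $\overline Q_z$, and let $S_j:=\sum_z\P_{\lambda_0+2\eps}(\cP_{j,z})$. The event $\cP_{j,z}$ is $\F_{jm}$-measurable and tied to $(jm,z)$. We apply Lemma~\ref{lem:domination} to the conditional probability of a free route on $[jm,(j+1)m]$ starting in $\overline Q_z$. Such a route can end in at most $Cm^d$ cubes, so
\[
S_{j+1}\le C(\eps)\,m^d\,\theta_m(\lambda_0+\eps)\,S_j .
\]
By~\eqref{eq:criterion}, the factor in front of $S_j$ is below $1/2$ for some $m$. Since $\theta_{jm}(\lambda_0+2\eps)\le S_j$, the proof is complete.
\end{proof}

\subsection{Proof of the variance bound}\label{sec:variance}
Fix a level $k$ and a configuration of obstacles in $A_k$. If $\omega|_{[s,\infty)}$ blocks for some $s\ge0$, we set
\[
s^*(\omega):=\sup\{s\le k\colon\omega|_{[s,\infty)}\text{ blocks}\}
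\]
and call $(s^*,\omega_{s^*-})$ the \emph{anchor} of $\omega$. A \emph{witness} for $\omega$ is a free route on $[0,k]$, starting in $\overline Q_o$, that $\omega$ does not hit during $(s^*,k]$. Let $\mu_k$ be the image of $\nu$ under the anchor map, with $\mu_k=0$ off $A_k$. Its total mass is $\nu(\omega\text{ blocks})$. We discard the null set of trajectories that jump at time $k$.

\begin{lemma}[Anchors]\label{lem:anchor}\
\begin{enumerate}[(i)]
\item For $0\le t<k$, the piece $\omega|_{[t,\infty)}$ blocks if and only if $s^*>t$. A witness exists, and every witness satisfies $|\gamma_{s^*}-\omega_{s^*-}|\le1$. Adding obstacles that miss a witness does not change the anchor.
\item For all $t\ge0$ and $x\in\R^d$, we have on $\{s>t\}$
\[
P_{t,x}\big(\text{anchor}\in(\dx s,\dx y)\big)=p_{s-t}(y-x)\,\mu_k(\dx s,\dx y).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $s^*=k$, every route realising $A_k$ is a witness. Otherwise, for $s\in(s^*,k]$, those routes that $\omega|_{[s,\infty)}$ does not hit form nested non-empty compact sets. Any route in their intersection is a witness. By right-continuity it is not hit at time $s^*$ either, which proves the equivalence.

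For every $s<s^*$, a witness is hit during $[s,s^*]$. This gives the distance bound. If new obstacles miss a witness, then $\omega|_{[s,\infty)}$ still blocks for $s<s^*$ and still does not block for $s>s^*$.

(ii) Under $\nu$, the right-continuous version of the time-reversed path is again a stable process. For this process $s^*$ is a stopping time, and its position at that time is $\omega_{s^*-}$. The strong Markov property gives the formula for almost every $x$. To obtain it for every $x$, use it at time $t+\eps$, integrate against $p_\eps(\cdot-x)$, and let $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:variance}]
We work at intensity $\lambda$. Let $T_0$ be a large even integer, to be chosen at the end. Since $\bar\theta_\ell\ge\theta_1/\ell$, we have $1/\ell\le C\beta$.

\paragraph{Step 1: Forecasts.}
For integers $j\ge t\ge0$ and $z\in\Lat$, define
\[
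\psi_t(j,z):=\frac1\ell\sum_{\substack{a<k\le a+\ell\\ k\ge j+3}}\P\big(\text{there is a free route on }[j,k]\text{ starting in }B_{r_0}(z)\,\big|\,\F_t\big).
\]
A union bound gives $\E_{\lambda'}\psi_t(j,z)\le C\bar\theta_\ell(\lambda')\le C\beta$. If $c_0$ is small enough, the prefactor in Lemma~\ref{lem:domination} is at most $\exp(C\sqrt{\log1/\beta})$. By that lemma and Jensen's inequality,
\begin{equation}\label{eq:forecast}
\E\big[\I_\cP\sqrt{\psi_t(j,z)}\big]\le\beta^{1/4}\,\P(\cP)\qquad\text{whenever $\cP$ is tied to $(t,w)$ for some $w$.}
\end{equation}
As $\psi_t\le1$, the same bound holds without the square root.

\paragraph{Step 2: Martingale decomposition.}
Let
\[
K_t:=\{k\in(a,a+\ell]\cap\Z\colon k\ge t+T_0+3\},\qquad\phi_t:=\frac1\ell\sum_{k\in K_t}\I_{A_k},\qquad h_t:=\E[\phi_t\mid\F_{t+1}].
\]
Consider the variables $\I_{A_k}-\P(A_k\mid\F_{(k-T_0-2)\vee0})$. Each has second moment at most $\theta_a$, and two of them are orthogonal when their levels differ by at least $T_0+3$. Their average thus has variance at most $CT_0\theta_a/\ell$.

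What remains of $\phi$ after subtracting this average is $\E[\phi\mid\F_0]+\sum_{t\ge0}(h_t-\E[h_t\mid\F_t])$. The events $A_k$ are tied to $(0,o)$, so~\eqref{eq:forecast} gives $\Var\E[\phi\mid\F_0]\le\E[\phi\,\psi_0(0,o)]\le\beta^{1/4}\theta_a$. Altogether,
\begin{equation}\label{eq:mart}
\Var\phi\le C(T_0\beta+\beta^{1/4})\theta_a+2\sum_{t\ge0}\E\Var(h_t\mid\F_t).
\end{equation}
In the next steps we often suppress $t$, writing $h=h_t$, $\psi=\psi_{t+1}$ and $x_i=X^i_t$.

\paragraph{Step 3: Closing a neighbourhood.}
Given $\F_t$, the variable $h$ is a function of independent variables: the sites at time $t+1$ and the steps $\zeta_i:=(X^i_s-x_i)_{s\in[t,t+1]}$. For each $z\in\Lat$, we group the site $(t+1,z)$ with the steps of the nodes that have $x_i\in Q_z$. Let
\[
O_z:=\{(t+2,z')\colon z'\in\Lat,\ |z'-z|\le D_0\},
\]
and define $\phi_t^z$ and $h^z$ like $\phi_t$ and $h$, but with $O_z$ closed. A route that avoids $O_z$ satisfies
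\begin{equation}\label{eq:away}
|\gamma_s-x|\ge D_0-2v-1\ge2\qquad\text{for all }s\in[t,t+2]\text{ and }x\in Q_z .
\end{equation}
In particular, $h^z$ does not depend on the site $(t+1,z)$. We apply the Efron--Stein inequality first to the groups, and then to $h^z$ within each group. With $\Var_i$ denoting the variance in $\zeta_i$, this yields
\begin{equation}\label{eq:es}
\E\Var(h\mid\F_t)\le2\sum_z\E(h-h^z)^2+2\,\E\sum_z\sum_{i\colon x_i\in Q_z}\Var_i(h^z).
\end{equation}

If $O_z$ blocks, every route realising $A_k$ passes through $B_{r_0}(z)$ at times $t+1$ and $t+2$. Hence $0\le h-h^z\le\psi(t+2,z)$, and the event that $O_z$ blocks is tied to $(t+1,z)$. By~\eqref{eq:forecast},
\[
\E(h-h^z)^2\le\E\big[(\phi_t-\phi_t^z)\psi(t+2,z)\big]\le\beta^{1/4}\,\frac1\ell\sum_{k\in K_t}\P(O_z\text{ blocks at level }k).
\]
Closing the sites of $O_z$ one at a time shows that $\P(O_z\text{ blocks})\le\delta^{-\#O_z}\sum_{e\in O_z}\P(e\text{ blocks})$. Each site belongs to boundedly many of these sets, so Lemma~\ref{lem:noise} gives
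\begin{equation}\label{eq:local}
\sum_t\sum_z\E(h-h^z)^2\le C\beta^{1/4}N .
\end{equation}

\paragraph{Step 4: Decomposition into time windows.}
Fix a node $i$ with $x_i\in Q_z$. Let $\eta^i$ be the configuration in which $O_z$ is closed and the path of node $i$ after time $t$ is deleted. For a set $W\subset(t,\infty)\times\R^d$ and a trajectory $\omega$, put
\[
f_W(\omega):=\frac1\ell\sum_{k\in K_t}\P\big(\omega\text{ has a level-$k$ anchor in }W\,\big|\,\F_{t+1}\big).
\]
Define $f^i_W$ in the same way with $\eta^i$ in place of the true configuration. Note that $f^i_W$ does not depend on $\zeta_i$. We use the windows
\begin{align*}
W_0(x)&:=\{(s,y)\colon t<s\le t+T_0,\ (s-t)\vee|y-x|\ge1\},\\
W_T&:=(t+2T,t+4T]\times\R^d,\qquad T\in\{T_0/2,\,T_0,\,2T_0,\dots\}.
\end{align*}
By~\eqref{eq:away} and Lemma~\ref{lem:anchor}(i), every anchor in $\eta^i$ after time $t$ lies in exactly one of $W_0(x_i)$ and the $W_T$. Restoring the path of node $i$ destroys $A_k$ exactly when this path has such an anchor. Up to a term that does not depend on $\zeta_i$, we therefore have
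\[
h^z=-\sum_W E_{t,x_i}\big[f^i_W(\omega)\,\big|\,\omega\text{ has first step }\zeta_i\big].
\]

The variance of the first summand is at most $E_{t,x_i}[f^i_{W_0(x_i)}(\omega)^2]$. For the others, put $u^i_T(y):=E_{t+T,y}f^i_{W_T}$ and $u_T(y):=E_{t+T,y}f_{W_T}$. The variable $u_T^i(\omega_{t+T})$ is a symmetric function of $T$ independent, identically distributed increments. Its centred projections onto the single increments are orthogonal and have equal variance. Hence the variance of the summand for $W_T$ is at most
\[
\frac1T\int p_T(y-x_i)\,u^i_T(y)^2\,\dx y .
\]

Next we return from $\eta^i$ to the true configuration. Call node $i$ \emph{calm} if $|X^i_{t+1}-x_i|\le D_0$. Suppose that $\omega$ has an anchor in $\eta^i$, and fix a witness. By~\eqref{eq:away} and the choice of $D_0$, with probability at least $1/2$ the true path of node $i$ after time $t$ is calm and misses this witness. Restoring that path then leaves the anchor unchanged. Moreover, independently of $\F_{t+1}$ and of all other obstacles, $O_z$ is closed in the true configuration with probability $\delta^{\#O_z}$. With $\E_i$ denoting the expectation in $\zeta_i$, we conclude that
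\[
f^i_W(\omega)\le C\,\E_i\big[\I\{i\text{ is calm}\}f_W(\omega)\big].
\]
Jensen's and Minkowski's inequalities now give
\begin{equation}\label{eq:mink}
\Big(\sum_t\E\sum_z\sum_{i\colon x_i\in Q_z}\Var_i(h^z)\Big)^{1/2}\le C\Big(\Sigma_0^{1/2}+\sum_T\Sigma_T^{1/2}\Big),
\end{equation}
where
\[
\Sigma_0:=\sum_t\E\sum_{i\text{ calm}}E_{t,x_i}\big[f_{W_0(x_i)}(\omega)^2\big],\qquad\Sigma_T:=\frac1T\sum_t\E\sum_{i\text{ calm}}\int p_T(y-x_i)u_T(y)^2\,\dx y .
\]

Both quantities will be bounded in terms of the measure $\bar\mu:=\ell^{-1}\sum_{k\in K_t}\E[\mu_k\mid\F_{t+1}]$. An anchor belongs to the window of a given length for only that many values of $t$, so
\begin{equation}\label{eq:mass}
\sum_t\E\,\bar\mu(W_T)\le2TN,\qquad\sum_t\E\,\bar\mu\big((t,t+T_0]\times\R^d\big)\le T_0N .
\end{equation}

\paragraph{Step 5: Clumps.}
For integers $j\ge t+2$ and $z\in\Lat$, define
\[
\pi_i(j,z):=\inf_{|y-z|\le r_1}p_{j-t-1}(y-X^i_{t+1}),\qquad\rho(j,z):=\sum_{i\text{ calm}}\pi_i(j,z).
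\]
Cover $B_{r_1-1}(z)$ by boundedly many balls of radius $1/4$ with centres in it. Given $\F_{t+1}$, the nodes move independently, and a calm node $i$ covers any one of these balls at time $j$ with probability at least $c\pi_i(j,z)$. Thus
\[
\P\big(B_{r_1-1}(z)\not\subset\G_j\,\big|\,\F_{t+1}\big)\le C\mathrm e^{-c\rho(j,z)} .
\]
Write $\square_{j,z}:=(j,j+1]\times Q_z$. If some trajectory has its anchor in $\square_{j,z}$, its witness is at an uncovered point of $B_{r_1-1}(z)$ at time $j$. The trajectories that can have such an anchor have bounded $\nu$-measure. Likewise, a route counted in $\psi(j,z)$ is at an uncovered point of that ball at time $j+3$. This proves
\begin{equation}\label{eq:clump}
\bar\mu(\square_{j,z})\le C\mathrm e^{-c\rho(j,z)}\quad(j\ge t+2),\qquad\psi(j,z)\le C\mathrm e^{-c\rho(j+3,z)}\quad(j\ge t+1).
\end{equation}

\paragraph{Step 6: The far future.}
By Lemma~\ref{lem:anchor}(ii),
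\[
u_T(y)=\int_{W_T}p_{s-t-T}(y_1-y)\,\bar\mu(\dx s,\dx y_1).
\]
A trajectory with an anchor in $W_T$ must hit any fixed route realising $A_k$ after time $t+2T$. Lemma~\ref{lem:hit}(iii) therefore gives $\sup u_T\le CT^{1-d/\alpha}$.

We expand $u_T^2$ as an integral over two anchors $(s_1,y_1)$ and $(s_2,y_2)$. By symmetry, at the cost of a factor $2$, we may restrict to $|y-y_2|\le|y-y_1|$. Put $b_m:=s_m-t-T\in(T,3T]$, and let $\square_{j,z}$ contain the second anchor. We claim that, for calm $i$,
\begin{equation}\label{eq:kernel}
\int_{|y-y_2|\le|y-y_1|}p_T(y-x_i)\,p_{b_1}(y_1-y)\,p_{b_2}(y_2-y)\,\dx y\le Cq_T(y_1-y_2)\,\pi_i(j,z).
\end{equation}
On the domain of integration, $|y-y_1|\ge|y_1-y_2|/2$. If $\alpha<2$, we bound $p_{b_1}(y_1-y)$ by $Cq_T(y_1-y_2)$. The remaining integral is at most $p_{s_2-t}(y_2-x_i)\le C\pi_i(j,z)$, by~\eqref{eq:hk}. If $\alpha=2$, we use instead
\[
p_{b_1}(y_1-y)\le Cq_T(y_1-y_2)\exp\big(-|y-y_2|^2/8b_1\big).
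\]
The exponential factor turns $p_{b_2}$ into a bounded multiple of $p_b$ for some $b\le b_2-T/7$. The remaining integral is then at most $Cp_{T+b}(y_2-x_i)$. This is at most $C\pi_i(j,z)$ by~\eqref{eq:cs}, since $T$ is large. This proves~\eqref{eq:kernel}.

Summing over $i$, we obtain
\[
\sum_{i\text{ calm}}\int p_T(y-x_i)u_T(y)^2\,\dx y\le C\int_{W_T}\bar\mu(\dx s_1,\dx y_1)\sum_{\square_{j,z}\subset W_T}q_T(y_1-z)\,\rho(j,z)\,\bar\mu(\square_{j,z}).
\]
We split the inner sum according to whether $\rho(j,z)\le C'\log T$, for a large constant $C'$. For $b\in[T,3T]$ we have $q_T\le Cq_T*p_b$, and hence
\[
\int_{W_T}q_T(y_1-y_2)\,\bar\mu(\dx s_2,\dx y_2)\le C(q_T*u_T)(y_1)\le CT^{1-d/\alpha}.
\]
So the boxes with $\rho\le C'\log T$ contribute at most $CT^{1-d/\alpha}\log T$. For the others we use~\eqref{eq:clump} and $\sum_zq_T(y_1-z)\le C$. If $C'$ is large, they contribute at most $CT\cdot T^{-d/\alpha}$. By~\eqref{eq:mass}, $\Sigma_T\le CT^{1-d/\alpha}(\log T)N$. Since $d>\alpha$ and $T$ is dyadic,
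\begin{equation}\label{eq:far}
\sum_T\Sigma_T^{1/2}\le CT_0^{-c}N^{1/2}.
\end{equation}

\paragraph{Step 7: The near future.}
For fixed $\omega$, the square $f_{W_0(x)}(\omega)^2$ is an integral over two anchors of $\omega$, taken in two conditionally independent configurations. At the cost of a factor $2$, we assume that the first anchor $(s,y)$ is the later one.

Suppose that the second anchor lies in $\square_{j,z}$, where $t\le j<t+T_0$. Its witness contains a free route on $[j+1,k]$ starting in $B_{r_0}(z)$, and $k\ge j+4$. So this possibility has weight at most $\psi(j+1,z)$. It also requires $\tau<s$, where $\tau$ is the first time in $[j,j+1]$ at which $\omega$ is in $\overline{B_{1/2}(z)}$, and $\tau=\infty$ if there is none. By Lemma~\ref{lem:anchor}(ii) and the strong Markov property at $\tau$,
\[
E_{t,x_i}\big[f_{W_0(x_i)}(\omega)^2\big]\le2\int_{W_0(x_i)}\bar\mu(\dx s,\dx y)\sum_{j=t}^{t+T_0-1}\sum_z\psi(j+1,z)\,\Lambda_i,
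\]
where $\Lambda_i:=E_{t,x_i}[\I\{\tau<s\}\,p_{s-\tau}(y-\omega_\tau)]$. We claim that, for calm $i$,
\[
\Lambda_i\le CT_0\,q_1(y-z)\,\pi_i(j+4,z).
\]
If $|y-z|\ge3$ or $s\ge j+2$, then~\eqref{eq:hk} gives $p_{s-\tau}(y-\omega_\tau)\le CT_0q_1(y-z)$, and Lemma~\ref{lem:hit}(i) gives $P_{t,x_i}(\tau<\infty)\le C\pi_i(j+4,z)$. Otherwise we may assume $j<s<j+2$ and $|y-z|<3$. Then $\Lambda_i\le p_{s-t}(y-x_i)$, and Lemma~\ref{lem:hit}(ii) applies by the definition of $W_0(x_i)$. This proves the claim.

By~\eqref{eq:clump}, $\rho(j+4,z)\,\psi(j+1,z)\le C\sqrt{\psi(j+1,z)}$. Summing over $i$ yields
\begin{equation}\label{eq:near1}
\sum_{i\text{ calm}}E_{t,x_i}\big[f_{W_0(x_i)}(\omega)^2\big]\le CT_0\int_{(t,t+T_0]\times\R^d}\bar\mu(\dx s,\dx y)\sum_{j=t}^{t+T_0-1}\sum_zq_1(y-z)\sqrt{\psi(j+1,z)}.
\end{equation}

To take expectations, fix a trajectory $\omega$, a level $k$ and a box $\square$ in the time range $(t,t+T_0]$. For $w\in\Lat$, let $\cP_w$ be the event that the anchor of $\omega$ lies in $\square$ and that some witness is in $Q_w$ at time $t+1$. By Lemma~\ref{lem:anchor}(i), $\cP_w$ is tied to $(t+1,w)$. The union of these events is the event that the anchor lies in $\square$, and by the speed limit at most $CT_0^d$ of them are non-empty. We apply~\eqref{eq:forecast} to each $\cP_w$, integrate over $\omega$ with respect to $\nu$, and average over $k$. This gives
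\[
\E\big[\bar\mu(\square)\sqrt{\psi(j+1,z)}\big]\le CT_0^d\beta^{1/4}\,\E\,\bar\mu(\square).
\]
Together with~\eqref{eq:near1} and~\eqref{eq:mass}, we obtain
\begin{equation}\label{eq:near}
\Sigma_0\le CT_0^{d+3}\beta^{1/4}N .
\end{equation}

\paragraph{Step 8: Conclusion.}
Combining~\eqref{eq:mart}, \eqref{eq:es}, \eqref{eq:local}, \eqref{eq:mink}, \eqref{eq:far} and~\eqref{eq:near} gives
\[
\Var\phi\le C\big(T_0^{-c}+T_0^{d+3}\beta^{1/4}\big)N+C\big(T_0\beta+\beta^{1/4}\big)\theta_a .
\]
We take $T_0$ of order $\beta^{-1/(8d+24)}$ and decrease $c_0$ if necessary. This proves the proposition.
\end{proof}

\subsection{Proof of non-triviality}\label{sec:nontrivial}
\begin{proof}[Proof of Proposition~\ref{prop:nontrivial}]
There is no noise in this proof. A route on $[0,n]$ from $o$ determines the cubes $Q_{z_j}\ni\gamma_j$, $1\le j\le n$, and there are at most $C^n$ such sequences. If the route is undetected, no node is in $B_{1/2}(z_j)$ at time $j$. By~\eqref{eq:cap}, $\P(T_\ev>n)\le C^n\mathrm e^{-c\lambda n}$. Hence $\lambda_\ev<\infty$.

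Now let $d\ge2$ and $(d,\alpha)\neq(2,1)$, and let $L$ be large. For integers $j\ge0$ and $m\equiv j\pmod2$, place the vertex $(j,m)$ at time $jL$ and position $\frac v2L(je_1+me_2)$. Join it to $(j+1,m\pm1)$ by straight routes, which we call edges. Two edges are \emph{distant} if their initial vertices differ by at least $2$ in $j$ or by at least $3$ in $m$.

Suppose that a node is within distance $1$ of an edge at some stopping time. We bound the probability $\eps_L$ that it later hits a distant edge. To do so, we apply Lemma~\ref{lem:hit}(i) and~\eqref{eq:hk} to each unit time interval, starting at elapsed time $s$. At any time the edges lie on one line, with boundedly many per length $L$.

For $s<L$, the distant edges are at distance at least $cL$. These times contribute at most $CL^{2-d-\alpha}$ in total. For $s\ge L$, the line is at distance at least $cs$. The contribution of time $s$ is then at most $CL^{-1}s^{2-d-\alpha}$ if $\alpha>1$, and at most $CL^{-1}s^{(1-d)/\alpha}$ if $\alpha\le1$. Both bounds are summable under our assumptions. We may therefore take $\eps_L\to0$ as $L\uparrow\infty$.

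Consider $n$ pairwise distant edges, and let $H(\omega)$ be the number of them that $\omega$ hits. The strong Markov property gives $\nu(H\ge r)\le CnL\eps_L^{r-1}$. With $K:=1/(2\eps_L)$, the probability that all $n$ edges are hit is at most
\[
\P\Big(\sum_{\omega\in\eta}H(\omega)\ge n\Big)\le K^{-n}\exp\Big(\lambda\int(K^{H}-1)\,\dx\nu\Big)\le K^{-n}\mathrm e^{C\lambda nLK}\le(4\eps_L)^n,
\]
provided that $\lambda$ is small in terms of $L$. Every finite set of edges contains a fixed fraction of pairwise distant ones. For large $L$, the contour argument for oriented percolation~\cite[Section 10]{Du} thus shows that, with positive probability, an infinite oriented path of unhit edges starts at $(0,0)$. This path is a route that evades forever.
\end{proof}

\end{document}
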